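# Measurements sharpen a Luttinger liquid through an infinite-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density measurements on a Tomonaga-Luttinger liquid (TLL) are a relevant perturbation for Luttinger parameter $K<1/2$. Existing theories of the Born ensemble take this to imply a flow to strong coupling, where replicas lock and density fluctuations are suppressed. We show that locking is a separate transition, and we determine its critical behavior without replicas. Our probe is the Born-averaged quantum variance $V(\ell)$ of the charge in a window of size $\ell$. For $K>1/4$ no measurement strength makes it vanish at large $\ell$. For all strengths above a fixed value it vanishes for $K\le 1/4$, and the transition is of infinite order. The surviving variance is $\exp[-(\pi+o(1))/\sqrt{4K-1}]$, and at the critical point $V=\exp[-(1+o(1))(6\pi^2\ln\ell)^{1/3}]$. Both laws are limits of one explicit scaling function, which we obtain by proving matching upper and lower bounds in a lattice regularization of the TLL.

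## I. Introduction

Local measurements on a critical ground state can change its correlations at arbitrarily large distances. Garratt, Weinstein and Altman [1] demonstrated this for the TLL. Postselecting a periodic outcome maps to the Kane-Fisher problem [2], with a transition at $K=1$. Averaging over outcomes gives a theory of $N$ replicas whose coupling is relevant for $K<1/2$. For $N=2$ they found that the replicas then lock, and that connected density correlations decay as $x^{-1/K}$. They left open the limit $N\to1$, which describes the Born rule.

Khanna, Murciano and Vasseur [3] recently studied this limit by expanding in phase slips about the locked state. They proposed a decay $x^{-1/(2K)}/\sqrt{\ln x}$ for $K<1/2$. Their expansion assumes that the locked state is stable.

Here we show that it is unstable for $K>1/4$, and we solve the transition at which it becomes stable. The value $1/4$ can be anticipated from the exponent of Ref. [3], but the critical behavior cannot. It is controlled by records whose two competing explanations remain comparably likely across a long sequence of length scales. This leads to a Brownian motion confined to a strip, and to a crossover length whose logarithm diverges as $|4K-1|^{-3/2}$.

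Several related problems inform our approach. Measurement in a fixed basis is a form of Bayesian inference [4], and fixed points at weak measurement strength have been constructed perturbatively [5]. Garban and Sepúlveda [6] found a transition in the reconstruction of a two-dimensional Gaussian field from its fractional part; see also Ref. [7]. Singularities of the form we obtain occur in branching Brownian motion with absorption [8,9] and in the planted matching problem [10,11], where the underlying geometry is treelike. We borrow a martingale from the study of branching processes [12]. Our multiscale argument is in the spirit of Fröhlich and Spencer's treatment of the inverse-square Ising chain [13].

Section II defines the problem and states the results. Section III recasts it in terms of independent random variables. Sections IV and V prove the lower and upper bounds, and Sec. VI discusses open questions.

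## II. Overview

### A. Model

We place the counting field $\varphi=\pi h$ of the TLL on a ring of $L$ sites. Its ground-state distribution is proportional to $e^{-s}$, with

$$
s=\frac1{2L}\sum_q\frac{2\pi\omega_q}{K}|h_q|^2,\qquad \omega_q=2|\sin(q/2)|. \tag{1}
$$

This is the equal-time action of Ref. [1] with a lattice cutoff. A global shift of $h$ by an integer has no effect. The smooth part of the density is $\rho_j=h_j-h_{j+1}$, and the $2k_F$ part has complex amplitude proportional to $e^{2\pi ih_j}$.

We use the Gaussian density measurement of Ref. [1], with the record $m=(y,z)$ separated into its smooth and $2k_F$ components:

$$
\hat M_m\propto\exp\Big\{-\frac\mu4\sum_j\Big[(y_j-\hat\rho_j)^2+\frac{|z_j-e^{2\pi i\hat h_j}|^2}{2\pi^2}\Big]\Big\}. \tag{2}
$$

Here $y_j$ is real, $z_j$ is complex, and $\mu$ is the measurement strength. Integrating out $z$ in the replica theory gives the coupling $-(\mu/2\pi^2N)\sum_{\alpha<\beta}\cos2(\varphi_\alpha-\varphi_\beta)$ studied in Refs. [1,3].

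### B. Averaging

Let $Q$ be the mean of $h$ on $[0,\ell)$ minus its mean on $[\ell,2\ell)$. It is the smooth charge in a triangular window of unit height. With $p_m$ the Born probability, define

$$
V(\ell)=\sum_mp_m\big[\langle\hat Q^2\rangle_m-\langle\hat Q\rangle_m^2\big]. \tag{3}
$$

We take $\ell$ to be a power of two. All bounds below hold for every sufficiently large $L$.

The operators (2) are diagonal in $h$. Therefore $V$ is the mean square error of the best estimate of $Q$ from the record. It cannot exceed the unmeasured value, which tends to $V_0=2K\ln2/\pi^2$.

The quantity $V$ is also a double sum over the connected correlator $C(x)$ of Ref. [1]. A tail $C\sim-x^{-\alpha}$ with $1<\alpha<3$ gives $V\sim\ell^{2-\alpha}$. We call the state *sharp* if $V(\ell)\to0$, as happens when the replicas lock.

### C. Results

Write $\delta=4K-1$, and define $\gamma(t)$ by

$$
\frac{d\gamma}{dt}=\Lambda(\gamma)\equiv\frac1{4K}\Big(\frac{\pi^2}{4\gamma^2}-\delta\Big),\qquad\gamma(0)=0. \tag{4}
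$$

Explicitly, with $u=2\gamma\sqrt{|\delta|}/\pi$,

$$
t=\frac{2\pi K}{|\delta|^{3/2}}\times\begin{cases}\operatorname{artanh}u-u,&\delta>0,\\ u-\arctan u,&\delta<0.\end{cases} \tag{5}
$$

By the *critical limit* we mean $\ell\to\infty$ and $\delta\to0$, at any relative rate.

**Theorem.** There is a finite $\mu_0$ such that, for each $\mu\ge\mu_0$, in the critical limit

$$
\ln V(\ell)=-[2+o(1)]\,\gamma(\ln\ell). \tag{6}
$$

The lower bound on $V$ in Eq. (6) holds for every $\mu>0$. Moreover, $\liminf_\ell V(\ell)>0$ for every $K>1/4$ and $\mu>0$, while $V(\ell)\to0$ for every $K\le1/4$ and $\mu\ge\mu_0$.

The three limits of Eq. (6) are

$$
V=\begin{cases}
\exp\big[-(\pi+o(1))/\sqrt{4K-1}\big],&\delta>0,\quad \delta^{3/2}\ln\ell\to\infty,\\[2pt]
\exp\big[-(1+o(1))(6\pi^2\ln\ell)^{1/3}\big],&\delta=0,\\[2pt]
\ell^{-(1+o(1))(1/(2K)-2)},&\delta<0,\quad|\delta|^{3/2}\ln\ell\to\infty.
\end{cases} \tag{7}
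$$

The last line agrees with the exponent of Ref. [3]. The form proposed there cannot be asymptotic for $K>1/4$, since it would violate $V\le V_0$. At $K=1/4$ it would give $V\sim(\ln\ell)^{-1/2}$, contrary to the second line. The theorem also excludes any decay of $C(x)$ faster than $x^{-2}$ for $K>1/4$. In particular, the $N=2$ result of Ref. [1] does not extend to the Born ensemble in that range.

### D. Phase slips

The following picture motivates Eq. (4); the proofs do not rely on it. Throughout we write

$$
v=\frac1{2K},\qquad\epsilon=1-\frac v2=\frac{\delta}{4K},\qquad\Lambda(\gamma)=\frac{\pi^2v}{8\gamma^2}-\epsilon .
$$

The $2k_F$ record cannot distinguish two configurations that differ by a unit step in $h$, that is, by a phase slip. They are equally likely when each contains half of the step. Over $t$ e-folds of length, a half step has probability $e^{-vt/2}$ and has $e^t$ possible positions. Their product is $e^{\epsilon t}$.

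The logarithms of the two likelihoods fluctuate with scale as $+W_t$ and $-W_t$, where $W$ is a Brownian motion of variance $vt$. An excursion of $W$ to $\pm\gamma$ makes one configuration atypical by a factor $e^{-\gamma}$. If the probability of a slip is $e^{-\gamma}$, the relevant paths therefore stay in the strip $|W|<\gamma$. Confinement costs $\pi^2v/8\gamma^2$ per e-fold, which gives Eq. (4). Slips come in pairs, which gives the factor of two in Eq. (6).

## III. Ensemble of outcomes

We first introduce an *ideal model*. In it $h$ is Gaussian with inverse covariance

$$
A_\kappa(q)=2\pi\omega_q/K+\kappa\,\omega_q^2,
$$

and is observed exactly modulo one. Let $V_*(\ell;K,\kappa)$ be the mean conditional variance of $Q$ in this model. Appendix A shows that $V_*$ is nondecreasing in $K$, and that for every $\kappa$ there is a $\mu_0$ such that

$$
V_*(\ell;K,\mu)\le V(\ell)\le2V_*(\ell;K',\kappa)+4/\ell . \tag{8}
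$$

The first inequality holds for all $\mu$. The second holds for $\mu\ge\mu_0$ and any $K'\ge\max(K,1/5)$.

It therefore suffices to prove the lower bound in Eq. (6) for $V_*$ at every $\kappa$, and the upper bound at one large $\kappa$. The last sentence of the theorem then follows from monotonicity in $K$, because $\gamma$ is bounded for $\delta>0$ and diverges for $\delta=0$.

The Fourier series of $\omega_q$ expresses the Gaussian action as $\frac12\sum_bJ_b(\nabla_bh)^2$. The sum is over bonds $b=(x,x+r)$ with $r\ge1$, where $\nabla_bh=h_{x+r}-h_x$ and

$$
J_b=J_r=\frac{4v}{r^2-1/4}+\kappa\,\delta_{r,1}. \tag{9}
$$

Bonds that wind around the ring count as distinct long bonds.

Assign to each bond an independent centered Gaussian $\xi_b$ of variance $1/J_b$. We call this distribution *white noise*. The weighted least-squares fit of $\xi$ by a gradient $\nabla h$ gives a field $h$ with inverse covariance $A_\kappa$, and the residual is independent of $h$. Revealing the residual does not help to estimate $Q$. Thus the ideal record is equivalent to knowing $\xi$ up to the gradient of an integer field.

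We call $(\xi,\xi')$ a *pair* if $\xi-\xi'=\nabla k$ with $k$ integer valued. Two independent samples conditioned on the same record form a pair. Each member is distributed as white noise, and

$$
V_*=\tfrac12\,\mathbb E\,Q(k)^2. \tag{10}
$$

We will use some elementary properties of Eq. (4). The function $\gamma$ is increasing and concave, hence subadditive. As $t\to\infty$ and $\delta\to0$, we have $\gamma(t)\to\infty$ and $\gamma(t)/t\to0$.

## IV. Undetectable slips

To bound $V_*$ from below, we construct two configurations with the same record and different charges, neither of which is too atypical. Fix a small $\theta>0$ and set $g=\gamma(\ln\ell)$. In this section the constants $C,c$ may depend on $\theta$ and $\kappa$.

Let $k$ be the indicator function of $[x_1,x_2)$, with $x_1\in[\ell,9\ell/8)$ and $x_2\in[2\ell,17\ell/8)$. Then $|Q(k)|\ge7/8$. Call a bond short if its length is at most $R=\ell/8$. The long bonds contribute at most $C$ to $\sum_bJ_b(\nabla_bk)^2$.

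A bond $(x',x'+r)$ crosses $x$ if $x'<x\le x'+r$. For $x=x_1,x_2$ and a bond configuration $\zeta$, define

$$
W^x_r(\zeta)=\frac12\sum_{\substack{b\text{ crosses }x\\ r<|b|\le R}}J_b\,(\nabla_bk)\,\zeta_b .
$$

For white noise $\zeta$, this is a Gaussian random walk as $r$ decreases from $R$ to $0$. Its variance is $vt_r$, with $t_r=\ln[\ell/(r+1)]+O(1)$.

Appendix B constructs a nonnegative martingale $\mathcal N_r$ of this walk which confines it to a strip. It has mean one and is even under $W\to-W$. Close enough to the critical limit it satisfies

$$
e^{|W_r|}\mathcal N_r\le\exp\big[(1+2\theta)g+\epsilon t_r-ct_r/g^2\big]. \tag{11}
$$

Choose $x_1$ and $x_2$ uniformly. Draw $\zeta$ from white noise reweighted by $\mathcal N_0^{x_1}\mathcal N_0^{x_2}$; the two factors depend on disjoint sets of bonds. Set

$$
\xi^\pm=\zeta\pm\tfrac12\nabla k .
$$

These two configurations have the same record.

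The density of $\xi^+$ relative to white noise is the average over $x_1,x_2$ of $E^{x_1x_2}H_0^{x_1}H_0^{x_2}$. Here $E^{x_1x_2}$ is the likelihood ratio for the shift on the long bonds, and

$$
H_r^x(\xi)=e^{W^x_r+vt_r/2}\,\mathcal N^x_r,\qquad\text{evaluated at }\zeta=\xi-\tfrac12\nabla k .
$$

For white noise $\xi$, $H^x_r$ is a martingale of mean one. Since $\epsilon+v/2=1$, Eq. (11) gives

$$
H^x_r\le\exp[(1+2\theta)g+t_r-ct_r/g^2].
$$

We now bound the second moment of this density, which we call $D$. The long bonds contribute a bounded factor, and the two endpoints contribute independently. Consider two positions $x,x'$ of the same endpoint, a distance $d$ apart. No bond of length at most $d$ crosses both, so

$$
\mathbb E[H_0^xH_0^{x'}]=\mathbb E[H_d^xH_d^{x'}]\le\sup H_d^x .
$$

Averaging over $x$ and $x'$ gives at most

$$
Ce^{(1+2\theta)g}\sum_{d<R}\frac1{d+1}\Big(\frac{d+1}\ell\Big)^{c/g^2}\le Cg^2e^{(1+2\theta)g}.
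$$

Hence $\mathbb ED^2\le Cg^4e^{2(1+2\theta)g}$. By symmetry the same bound holds for the density of $\xi^-$.

The optimal estimator returns the same value on $\xi^+$ and $\xi^-$, so its two absolute errors sum to at least $7/8$. By the Cauchy-Schwarz inequality, each has mean at most $(V_*\,\mathbb ED^2)^{1/2}$. Therefore

$$
V_*\ge c\,g^{-4}e^{-2(1+2\theta)g}. \tag{12}
$$

Since $\theta$ is arbitrary, this is the lower bound in Eq. (6).

## V. Locking

For the upper bound we must control all integer fields $k$, including those with many slips. We do so by induction on the length scale. In this section $K\in[1/5,1/3]$, and $C,c$ are positive constants independent of $K$, $\kappa$, $\ell$ and $g$. All interval lengths are powers of two.

### A. Weights

The two members of a pair are strongly dependent, so probabilities of distant events need not multiply. We use instead a version of the Bhattacharyya bound of coding theory. For a set $\mathcal E$ of pairs, define its *weight* on a given set of bonds as

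$$
\inf\sqrt{\mathbb EF\;\mathbb EF'} .
$$

The infimum is over nonnegative functions of those bonds such that $F(\xi)F'(\xi')\ge1$ on $\mathcal E$. The means refer to white noise. Weights obey four rules.

1. If $\xi$ and $\xi'$ are each distributed as white noise, the probability of $\mathcal E$ is at most its weight. This is the Cauchy-Schwarz inequality.
2. The weight of a union is at most the sum of the weights. To see this, rescale so that $\mathbb EF=\mathbb EF'$ for each event, and add the functions.
3. For events weighted on disjoint sets of bonds, the weight of the intersection is at most the product. Here one multiplies the functions.
4. If $\mathcal E$ implies that $\xi$ or $\xi'$ lies in a set of probability $P$, its weight is at most $2\sqrt P$. This follows from rule 2, using indicator functions.

For an interval $I$, write the mean of $k$ as $\bar k(I)=n(I)+e(I)$, where $n(I)$ is the nearest integer. A *link* of size $\ell$ consists of two adjacent intervals of length $\ell$. It is *good* if both means are within $1/10$ of the same integer, and *bad* otherwise. Let $w(\ell)$ be the weight of the bad event on the bonds inside the link.

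In a bad link $k$ is not constant. Some nearest-neighbor bond then has $|\xi_b|\ge1/2$ or $|\xi'_b|\ge1/2$, and rule 4 gives

$$
w(\ell)\le4\sqrt\ell\,e^{-\kappa/16}. \tag{13}
$$

This is the only place where we need strong measurements.

For disjoint intervals $I$ to the left of $I'$, let $Y_{II'}(\xi)$ be the average of $\xi_b$ over the bonds joining them. Then

$$
\bar k(I')-\bar k(I)=Y_{II'}(\xi)-Y_{II'}(\xi'). \tag{14}
$$

If the intervals have equal length, and their separation is at most a constant times that length, $Y_{II'}$ has bounded variance.

### B. Fractional parts

Small slips make $e(I)$ nonzero. We next show that these contributions cancel on averaging.

**Lemma 1.** For an interval $I$ of length $r\ge2$ there are functions $u_I$ and $\chi_I$ of the bonds inside $I$ with the following properties. The function $u_I$ is odd, with $|u_I|\le1/6$. The function $\chi_I$ takes values $0$ and $1$, with $\mathbb E\chi_I\le6w(r/2)$. For every pair,

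$$
|e(I)-u_I(\xi)+u_I(\xi')|\le\chi_I(\xi)+\chi_I(\xi'). \tag{15}
$$

*Proof.* Let $p_I$ be the white noise density inside $I$. Summing over integer fields on $I$ modulo constants, define

$$
\mathcal R(\xi)=\frac{\sum_ke^{2\pi i\bar k(I)}\,p_I(\xi-\nabla k)}{\sum_kp_I(\xi-\nabla k)} .
$$

Set $\chi_I=1$ and $u_I=0$ if $\operatorname{Re}\mathcal R<1/2$. Otherwise set $\chi_I=0$ and $u_I=\arg\mathcal R/2\pi$. Since $|\mathcal R|\le1$ and $\mathcal R(-\xi)=\mathcal R(\xi)^*$, the function $u_I$ is odd and bounded as stated.

For a pair, $\mathcal R(\xi)=e^{2\pi i\bar k(I)}\mathcal R(\xi')$. If both $\chi$'s vanish, it follows that $e(I)=u_I(\xi)-u_I(\xi')$. In the other cases the left side of Eq. (15) is less than one.

Finally, given white noise $\xi$, draw $k$ with probability proportional to $p_I(\xi-\nabla k)$. Then $\xi-\nabla k$ is also white noise. By rule 1, $|e(I)|>1/10$ has probability at most $w(r/2)$. If its conditional probability given $\xi$ is at most $1/6$, then $\operatorname{Re}\mathcal R\ge\frac56\cos\frac\pi5-\frac16>\frac12$. Markov's inequality completes the proof. ∎

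### C. Coarse-graining

The main step improves the bound on $w$ as the scale grows.

**Lemma 2.** Let $g$ be sufficiently large, and suppose that $\lambda\equiv\Lambda(g+3\sqrt g)\ge g^{-3}$. Set $T=\sqrt g/\lambda$. If $\ell\ge e^T$ and $w(r)\le e^{-g}$ for all $r\in[\ell e^{-T},\ell)$, then

$$
w(\ell)\le g^Ce^{-g-\sqrt g}. \tag{16}
$$

*Proof.* Let $M$ be the power of two in $[g^{16},2g^{16})$. Set

$$
\tau=\ln M,\qquad\eta=M^{-1/4},\qquad\ell_j=\ell/M^j,\qquad j_*=\lfloor T/\tau\rfloor-1 .
$$

Note that $c\sqrt g\le T\le g^{7/2}$. Partition the link into *$j$-blocks* of length $\ell_j$, for $0\le j\le j_*$. Two adjacent $j$-blocks form a $j$-link.

*Step 1: regular regions.* A union $U$ of consecutive $(j-1)$-blocks is *regular at level $j$* if:

- (i) it contains no two disjoint bad $j$-links;
- (ii) in each of its $(j-1)$-blocks, the average of $e(I)$ over the $M$ constituent $j$-blocks has modulus at most $\eta$;
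- (iii) the means on adjacent $j$-blocks differ by at most $M^{1/4}$.

Every $U$ below contains $O(M^3)$ $j$-blocks. Failure of (i) has weight at most $g^Ce^{-2g}$, by rules 2 and 3.

By Lemma 1, failure of (ii) requires an average of $u_I$ or $\chi_I$ to exceed $\eta/4$ in modulus, for one of the two noises. The terms in each average are independent and bounded, with means $0$ and at most $6e^{-g}$ respectively. Hoeffding's inequality and rule 4 give weight $g^Ce^{-c\sqrt M}$. Equation (14) gives the same bound for (iii).

Thus irregularity has weight at most $g^Ce^{-2g}$, on bonds shorter than $2\ell_j$.

In a regular region, (i) implies that some $j$-block $I_j$ belongs to every bad $j$-link. We call it the center. All $j$-blocks to its left have the same nearest integer $n_-$, and all those to its right have the same nearest integer $n_+$. By (ii), each $(j-1)$-block of $U$ that does not contain $I_j$ has mean within $\eta$ of $n_-$ or $n_+$, according to its side.

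*Step 2: locating a slip.* Suppose the whole link is bad but regular at level 1. By (iii), the integers $n_-$, $n(I_1)$ and $n_+$ differ by at most $3M^{1/4}$.

If $n_-=n_+$, or if $I_1$ had fewer than $\sqrt M$ blocks on one side, both halves of the link would have means within $O(M^{-1/4})$ of one integer. The link would then be good. Therefore $n_-\ne n_+$, and $I_1$ has at least $\sqrt M$ blocks on each side.

Given $I_j$, let $U_{j+1}$ consist of the $j$-blocks of the link within $2M^2$ places of $I_j$. Suppose it is regular at level $j+1$. Then $I_{j+1}$ lies in $I_j$ or in one of its two neighbors. Otherwise all $(j+1)$-links in these three blocks would be good, which would force $n_-=n_+$. The second neighbors of $I_j$ lie on opposite sides of $I_{j+1}$, so the integers $n_\pm$ are unchanged.

Continue until an irregular region appears or level $j_*$ is reached. Let $p$ be the last regular level. One of two *terminal events* then occurs:

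- $p<j_*$ and $U_{p+1}$ is irregular. This has weight at most $g^Ce^{-2g}$.
- $p=j_*$ and one of the two $p$-links containing $I_p$ is bad. This has weight at most $2e^{-g}$.

Both are specified by $I_p$, and involve only bonds shorter than $2\ell_p$. Irregularity at level 1 and the cases $p\le3$ have total weight at most $g^Ce^{-2g}$. We now assume $p\ge4$.

*Step 3: two random walks.* For $2\le j<p$, let $B_j$ be the $j$-block containing $I_p$. Since $I_p$ is within distance $2\ell_{j+1}$ of $I_{j+1}$, the latter lies in $B_j$ or a neighbor.

For $j\ge3$, all $j$-blocks within $M^2$ places of $B_j$ lie in $U_{j+1}$. Those at least two places to the left of $B_j$ therefore have means within $\eta$ of $n_-$, and likewise on the right with $n_+$. Define

$$
Z_j(\xi)=2v\sum_{I,I'}d^{-2}\,Y_{II'}(\xi).
$$

Here $I$ is at least two places to the left of $B_j$, and $I'$ is at least two places to its right. They are $d$ places apart, with $M<d<M^2$.

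There are $d-3$ terms for each $d$, so $\sum d^{-2}=\tau+O(1/M)$. Equation (9) gives $\operatorname{Var}Y_{II'}=d^2[1+O(1/M)]/4v$. Hence

$$
\operatorname{Var}Z_j=v\tau\,[1+O(1/M)].
$$

The bonds in $Z_j$ have lengths between $\ell_{j-1}$ and $\ell_{j-2}$. They are disjoint for different $j$, and disjoint from those of the terminal event.

Let $\sigma$ be the sign of $n_+-n_-$. By Eq. (14), $\sigma[Z_j(\xi)-Z_j(\xi')]\ge2v\tau-C\eta\tau$. Set $X_2=X_2'=0$ and

$$
X_j=\sum_{i=3}^j[\sigma Z_i(\xi)-v\tau],\qquad X'_j=\sum_{i=3}^j[-\sigma Z_i(\xi')-v\tau].
$$

Since $\eta T\le g^{-1/2}$, we have

$$
X_j+X'_j\ge-1\qquad(2\le j<p). \tag{17}
$$

As a function of the noise, the walk up to step $j$ is specified by $B_j$ and $\sigma$.

*Step 4: confinement.* Put $G=g+\sqrt g$. A walk is *confined up to $j$* if its maximum and minimum up to that step differ by at most $2G$. Let $\mathbb 1_{j-1}$ indicate confinement up to $j-1$.

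Under white noise, $\mathbb Ee^{X_j}\le Ce^{-v\tau(j-2)/2}$. Reweighting by $e^{X_j}$ turns $X$ into a Gaussian walk with total drift $O(T/M)\le1$. Appendix B bounds its confinement probability by

$$
g^C\exp\Big[-\frac{\pi^2v\,\tau j}{8(g+3\sqrt g)^2}\Big]. \tag{18}
$$

There are at most $4M^j=4e^{\tau j}$ choices of $(B_j,\sigma)$. Summing over the choices that can arise in Step 3 gives

$$
\sum_{B_j,\sigma}\mathbb E\big[e^{X_j}\mathbb 1_{j-1}\big]\le g^Ce^{-\lambda\tau j}. \tag{19}
$$

The same bound holds for $X'$.

*Step 5: conclusion.* Suppose first that one of the walks is not confined up to $p-1$. Stop at the first step where either fails. By Eq. (17), there are steps $s,s'$, no later than this one, with $X_s+X'_{s'}>2G-1$. For example, if $X$ fails, take $s$ and $s'$ at its maximum and minimum. Define

$$
F=\sum_j\sum_{B_j,\sigma}e^{X_j}\mathbb 1_{j-1},
$$

and define $F'$ likewise from $X'$. Then $F(\xi)F'(\xi')>e^{2G-1}$. Equation (19) and $\lambda>0$ give $\mathbb EF,\ \mathbb EF'\le g^C$. This case has weight at most $g^Ce^{-G}$.

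Suppose instead that both walks are confined. For each $(p,I_p,\sigma)$, use the functions $e^{X_{p-1}}\mathbb 1_{p-2}$ and $e^{X'_{p-1}}\mathbb 1'_{p-2}$. Their product is at least $e^{-1}$. By rule 3 we may multiply the resulting weight by that of the terminal event. Summing with Eq. (19) gives

$$
g^C\big[e^{-2g}+e^{-\lambda\tau j_*}e^{-g}\big]\le g^Ce^{-g-\sqrt g},
$$

where we used $\tau j_*\ge T-2\tau$. Adding the cases proves Eq. (16). ∎

### D. Flow

Fix $g_0$ large enough that Lemma 2 applies and $C\ln g\le\sqrt g/2$ for $g\ge g_0$. For small $|\delta|$ the condition $\lambda\ge g_0^{-3}$ holds. By Eq. (13) we can fix $\kappa$ so that $w(\ell)\le e^{-g_0}$ whenever $\ln\ell\le g_0^{7/2}$. Lemma 2 extends this bound to all $\ell$ by induction. This choice of $\kappa$ determines $\mu_0$.

Repeated use of Lemma 2 now gives $w(\ell)\le e^{-g_i}$ for all $\ln\ell\ge t_i$, where $t_0=0$ and

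$$
g_{i+1}=g_i+\sqrt{g_i}-C\ln g_i,\qquad t_{i+1}=t_i+\frac{\sqrt{g_i}}{\Lambda(g_i+3\sqrt{g_i})}.
$$

Fix $\theta>0$. Suppose $g_i$ is large and $\Lambda((1+\theta)g_{i+1})>0$. Then the hypothesis of the lemma holds, since $\Lambda(g_i+3\sqrt{g_i})\ge c\theta/g_i^2$. Because $\Lambda$ is decreasing,

$$
t_{i+1}-t_i\le\int_{(1+\theta)g_i}^{(1+\theta)g_{i+1}}\frac{d\gamma}{\Lambda(\gamma)} .
$$

The finitely many earlier steps take a time bounded by a constant $C_\theta$, uniformly for small $|\delta|$. Comparison with Eq. (4) gives $t_i\le C_\theta+\gamma^{-1}((1+\theta)g_i)$. Since $\theta$ is arbitrary and $\gamma$ is subadditive,

$$
w(\ell)\le e^{-[1-o(1)]\gamma(t)}\quad\text{for all }\ell\ge e^t, \tag{20}
$$

as $t\to\infty$ and $\delta\to0$.

### E. Variance

The weight $w$ uses only bonds inside a link, where a single slip suffices to make the link bad. On the ring that slip needs a partner.

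**Lemma 3.** Let $g$ be large, and let $M$ be as above. Suppose $r\ge2M$ and $w(r')\le e^{-g}$ for all $r'\ge r/2M$. For the pair in Eq. (10), a link of size $r$ is bad with probability at most $g^Ce^{-2g}$.

*Proof.* Irregularity at level 1 has probability at most $g^Ce^{-2g}$. Otherwise Step 2 gives a center $I_1$ with $n_-\ne n_+$, and one of the two 1-links containing it is bad. There are $2M$ choices of $I_1$.

Let $x$ be the right end of the three central blocks, and put $r_1=r/M$. For $0\le i\le g^2$ define

$$
S_i^+=[x+2^ir_1,\ x+2^{i+1}r_1),
$$

with mirror images $S_i^-$ on the left. On each side consider two kinds of link: $S_i$ together with the adjacent half of $S_{i+1}$, and the two halves of $S_{i+1}$. All are disjoint from the three central blocks. The event that one of them is also bad has weight at most $g^Ce^{-2g}$.

If all are good, each $S_i^\pm$ has mean within $1/10$ of $n_\pm$. The differences $\bar k(S_i^+)-\bar k(S_i^-)$ then have a common sign and modulus at least $4/5$. The associated variables $Y$ in Eq. (14) are independent and have bounded variance. Their sum must exceed $2g^2/5$ in modulus for one of the two noises. This has probability at most $Ce^{-cg^2}$. ∎

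We can now bound Eq. (10). Set $g=(1-\theta)\gamma(\ln\ell)$. Divide each half of the window into blocks of length $r_0$, with $e^{2g}\le\ell/r_0<2e^{2g}$. Since $g=o(\ln\ell)$ and $\gamma$ is concave, Eq. (20) gives $w(r)\le e^{-g}$ for all $r\ge r_0/2M$ in the critical limit.

Split $Q(k)=Q_n+Q_e$ into the contributions of $n(I)$ and $e(I)$ on these blocks. Lemma 1 bounds $Q_e$ by averages of at least $e^{2g}$ independent bounded variables, whose means are $0$ or at most $6e^{-g}$. Hence $\mathbb EQ_e^2\le Ce^{-2g}$.

The term $Q_n$ is an average of differences $n(I)-n(I')$, with one block in each half of the window. Regard each dyadic ancestor of $I$ or $I'$, up to the whole window, as a link between its two halves. The difference vanishes unless one of these $O(g)$ links is bad. By Lemma 3 this has probability at most $g^Ce^{-2g}$.

Applying Eq. (14) along the same ancestors expresses $\bar k(I)-\bar k(I')$ as a difference of two Gaussians, each of standard deviation $O(g)$. Values beyond $g^2$ therefore contribute at most $Ce^{-cg^2}$ to the second moment. Jensen's inequality gives $\mathbb EQ_n^2\le g^Ce^{-2g}$, and so

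$$
V_*\le g^Ce^{-2g}. \tag{21}
$$

The term $4/\ell$ in Eq. (8) is negligible in comparison. Since $\theta$ is arbitrary, Eqs. (12) and (21) prove the theorem.

## VI. Discussion

In the Born ensemble, the relevance of a measurement and the locking of replicas are different phenomena. The first sets in at $K=1/2$ [1]. The second is impossible for $K>1/4$. Between these values the renormalization group flow leaves the unmeasured fixed point but cannot reach the locked one. The natural interpretation is a fixed point at finite coupling, with $C(x)\propto-x^{-2}$ and a reduced amplitude. The first line of Eq. (7) then describes how that amplitude vanishes. We have not proved that $V(\ell)$ converges, but its upper and lower limits both obey this law.

The transition differs from the postselected one at $K=1$, where the critical theory is a marginal line [2]. It also differs from a Kosterlitz-Thouless transition, for which the logarithm of the crossover length diverges with exponent $1/2$ rather than $3/2$.

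The critical point itself lies in the sharp phase. Indeed, the charge $h_0-h_\ell$ in an interval with abrupt ends is a telescoping sum of window charges. Its root mean conditional variance is at most $\sum_j\sqrt{V(2^j)}$, which converges at $K=1/4$ for $\mu\ge\mu_0$ by Eq. (7). In the unmeasured state the variance of this charge grows as $\ln\ell$.

Our upper bound has been proved only for $\mu\ge\mu_0$. Weaker measurements grow under coarse-graining at $K=1/4$, and we expect Eq. (6) to hold for them as well, but here we have established only the lower bound. We have also worked throughout with the Gaussian description of the TLL. Extending the result to a microscopic fermion chain, and finding the amplitude across the whole range $1/4<K<1/2$, remain open problems.

## Appendix A: Comparison with the ideal model

Here we prove Eq. (8). Covariances refer to modes with $q\neq0$; the zero mode is uniform modulo one.

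*Monotonicity.* Let $\Gamma'\ge\Gamma$ be two covariances. An observer of the ideal model with covariance $\Gamma$ can generate her own Gaussian field with covariance $\Gamma'-\Gamma$ and add it to the record. She then estimates $Q$ for the sum, and subtracts the known contribution. Thus $V_*$ is nondecreasing in the covariance, and in particular in $K$.

*First inequality.* Conditioned on $y$, the field $h$ is Gaussian with a known mean and inverse covariance $A_\mu$. The mean can be subtracted. Revealing $h$ modulo one can only reduce the error, and it makes $z$ redundant.

*Second inequality.* The quantity $\arg z_j/2\pi$ equals $h_j$ plus independent noise, modulo one. Given $|z_j|$, the noise has density proportional to $e^{a\cos2\pi u}$, with $a=\mu|z_j|/2\pi^2$. Its Fourier coefficients are therefore $c_n=\mathbb E[I_n(a)/I_0(a)]$, where $I_n$ is a modified Bessel function.

The ratio $I_n/I_0$ increases to one with $a$. So $c_n\to1$ as $\mu\to\infty$. Once $a\ge1$ has probability at least $1/2$, we also have $c_n\ge2^{-|n|}/(3\,|n|!)$. For fixed $\alpha>0$, dominated convergence then shows that

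$$
\sum_ne^{-2\pi^2\alpha n^2}c_n^{-1}e^{2\pi inu}
$$

converges uniformly to a wrapped Gaussian density as $\mu\to\infty$. That density is strictly positive, so the series is itself a probability density for large $\mu$. By adding independent samples from it, the observer converts her phase noise to wrapped Gaussian noise of variance $\alpha$.

She now knows, modulo one, a Gaussian field with covariance $A_\mu^{-1}+\alpha$. Take $\mu\ge\kappa+1$ and $\alpha=(10\pi+2\kappa+2)^{-2}$. Evaluating $A$ at $K'\ge\max(K,1/5)$, the inverse of this covariance is at least

$$
A_{\kappa+1}-\alpha A_{\kappa+1}^2\ge A_\kappa .
$$

By monotonicity she can estimate $Q$ for this field with mean square error at most $V_*(\ell;K',\kappa)$. The phase noise contributes a variance $2\alpha/\ell$ to its $Q$. Combining the two errors gives the second inequality in Eq. (8).

## Appendix B: Walks in a strip

*Proof of Eq. (11).* Let $W$ be a Brownian motion of variance $vt$, and let $f>0$ be smooth. We use the martingale for a tube of varying width (see Ref. [12]):

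$$
\mathcal N(t)=\sqrt{\frac{f(0)}{f(t)}}\,\cos\frac{\pi W_t}{2f(t)}\;\exp\Big[\frac{f'(t)W_t^2}{2vf(t)}+\int_0^t\Big(\frac{\pi^2v}{8f^2}-\frac{f''W_s^2}{2vf}\Big)ds\Big].
$$

It is set to zero after $|W|$ first reaches $f$. Itô's formula shows that its drift vanishes, and it is bounded on finite time intervals.

With $t_0=\ln\ell+O(1)$ as in Sec. IV, take

$$
f(t)=\gamma_t+\theta g,\qquad\gamma_t=\gamma(t_0+g-t),\qquad0\le t\le t_0 .
$$

By concavity $\gamma_0\le g+o(g)$ and $|f'|\le\gamma(g)/g=o(1)$, and $f''$ has a fixed sign. Since $|W|\le f$, the terms involving $f'$ and $f''$ are $o(g)$. The prefactor is bounded.

Since $\gamma_t\le2g$, we have

$$
\frac{\pi^2v}{8f^2}\le\Lambda(\gamma_t)+\epsilon-\frac c{g^2}.
$$

The integral of $\Lambda(\gamma_s)$ from $0$ to $t$ is $\gamma_0-\gamma_t$. Adding $|W_t|\le\gamma_t+\theta g$ gives Eq. (11) in continuous time.

Finally, embed the discrete walk in $W$ at the times $t_r$. Let $\mathcal N_r$ be the conditional mean of $\mathcal N(t_r)$ given the discrete walk up to that time. This preserves the martingale property, the symmetry and the bound.

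*Proof of Eq. (18).* Removing the drift increases the range of the walk by at most one. A walk that starts at zero and has range at most $2G+1$ stays in one of $O(g)$ strips of half-width $G+1$, centered on integers.

Measure the position $x$ from the center of a strip, and put $q=\pi/[2(g+3\sqrt g)]$. Inside the strip $\cos qx\ge c/\sqrt g$, and the cosine remains nonnegative for a further distance $\sqrt g$. For a centered Gaussian step $Z$ of variance $v\tau[1+O(1/M)]$,

$$
\mathbb E\big[\cos q(x+Z);\ |x+Z|\le G+1\big]\le e^{-q^2\operatorname{Var}Z/2}\cos qx+\mathbb P(|Z|>\sqrt g).
$$

The last term is at most $2e^{-cg/\tau}$, and hence at most $e^{-\sqrt g}\cos qx$ for large $g$. Iterating over at most $g^4$ steps bounds the probability of staying in the strip by $C\sqrt g\,e^{-q^2v\tau j/2}$. Summing over strips gives Eq. (18).
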